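\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\CH{\mathrm{CH}}
\def\Sym{\mathrm{Sym}}
\def\RH{\mathcal{RH}}
\def\Gm{\mathbb{G}_m}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Pic{\mathrm{Pic}}
\def\ev{\mathrm{ev}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}

\title{The Integral Chow Rings of Hyperelliptic Prym Pairs\\ of Even Genus via Cyclic Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

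\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cela and Landi that computes, for even $g$, the integral Chow ring of each component $\RH_g^n$ of the stack of hyperelliptic Prym pairs. The relations come from six nowhere vanishing sections of vector bundles. We show that there are no others by restricting to explicit pairs of binary forms with cyclic symmetry. The proof uses no Chow envelope, no $\PGL_2$-equivariant intersection theory, and no earlier computation of the Chow ring of a moduli stack. It also shows that one of the seven known relations is redundant.
\end{abstract}

\tableofcontents

\section{Introduction}

A hyperelliptic Prym pair consists of a smooth hyperelliptic curve and a point of order two on its Jacobian. In genus $g$, such pairs form a stack $\RH_g$ with connected components $\RH_g^n$, where $1\le n\le (g+1)/2$. The integral Chow ring in genus two was found by Cela and Iribar L\'opez \cite{CIL24}. Cela and Landi then treated all the components in the series \cite{CLI,CLII,CLIII}, whose last part settles the case of even genus. Our purpose is to give a simpler proof of that result, \cite[Theorem 1.4]{CLIII}, under the same hypotheses. We do not revisit the additional results of \cite{CLIII} on non-rigidified pairs.

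The stack $\RH_g^n$ is a quotient of the space of pairs of binary forms with square-free product. Generators for its Chow ring are therefore easy to find, and so are some relations. The difficulty is to prove that a list of relations is complete. The established method is due to Vistoli for $\cM_2$ \cite{Vis98}, and was extended by Edidin and Fulghesu to hyperelliptic curves of even genus \cite{EF09}. One covers the discarded locus by a Chow envelope, and shows that every class pushed forward from every component of the envelope lies in the proposed ideal. In \cite{CLIII} the envelope consists of three families of maps, and the number of maps grows with $g$. Two of the families are controlled by the main technical result of \cite{EF09}, and the third by the $\PGL_2$-equivariant computations of \cite[Section 5]{CLI}.

We argue in the opposite direction: a class outside the proposed ideal is shown to be nonzero. After passing to a torus, a polynomial of degree at least two lies in that ideal exactly when its values at three points satisfy three congruences (Lemma~\ref{lem: congruences}). Modulo each prime power $q$ involved, the congruence says that the class vanishes at an explicit point fixed by $\mu_q$ (Lemma~\ref{lem: stabilizers}). So every relation satisfies the congruences. The only cycles on the discarded locus that we ever consider are its three irreducible components.

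Testing classes on automorphism groups is an old idea, used by Mumford for the Picard group of $\cM_{1,1}$ \cite{Mum65}. The closest precedent that we know is Zeng's computation of the Grothendieck ring of the stack of hyperelliptic curves \cite{Zen26}. There too, envelopes are avoided by restricting to stabilizers of square-free forms. That argument rests on the candidate ring being torsion-free and reduced, whereas the Chow groups of $\RH_g^n$ are torsion in positive degree; here Lemma~\ref{lem: congruences} plays the corresponding role. Test families are also used to determine relations in Chow rings in \cite{Lar21,Bis26}. We take from \cite{EF09} the reduction to the maximal torus and the factored form of the quadratic relation for a single binary form \cite[Lemma 4.3]{EF09}. As in \cite{CLI,CLIII}, we describe a Prym pair by a splitting of the branch divisor, and as in \cite{Vis98,CLIII}, we pass from forms to forms up to scalar.

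\subsection{Main definitions}

Let $\cH_g$ be the stack of smooth hyperelliptic curves of genus $g\ge2$. An object of $\RH_g$ over a scheme $S$ is an object $\pi\colon C\to S$ of $\cH_g$ together with a nowhere zero section $\eta$ of the finite \'etale group scheme $\Pic_{C/S}[2]$. Thus $\RH_g\to\cH_g$ is finite and \'etale.

This is the rigidified stack of \cite[\S1.1]{CLIII}. Indeed, over a fixed curve, the definition given there sheafifies the set of isomorphism classes of fiberwise nontrivial line bundles with a trivialization of their square. The result is the complement of the zero section in $R^1\pi_*\mu_2=\Pic_{C/S}[2]$.

We write $\RH_g^n$ for the open and closed substack whose geometric points are the pairs $(C,\eta)$ with
\[
\eta= n\cdot g^1_2-E,
\]
where $E$ is a sum of $2n$ distinct Weierstrass points of $C$.

\subsection{Statement of the main results}

\begin{notation}
Let $V$ be the standard representation of $\GL_2$ and $\chi$ the standard character of $\Gm$. Put $c_i=c_i(V)$ and $t=c_1(\chi)$. Let $\P^d=\P(\Sym^dV^\vee)$ be the space of nonzero forms of degree $d$ in $X,Y$ up to scalar. For $d,e\ge2$, set
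\[
U_{d,e}=\{(f,h)\in\P^d\times\P^e : fh\text{ is square-free}\}.
\]
We denote by $\xi$ and $\zeta$ the $\GL_2$-equivariant first Chern classes of $\cO(1,0)$ and $\cO(0,1)$.
\end{notation}

The three statements below correspond to Theorems 1.2, 1.3 and 1.4 of \cite{CLIII}. The first is proved in \S\ref{sec: presentation}.

\begin{theorem}\label{thm: presentation}
Let $g\ge2$ be even and $1\le n\le g/2$. Then $\RH_g^n\cong[\widetilde U/(\Gm\times\GL_2)]$, where
\[
\widetilde U\subset
\bigl(\chi^{-1}\otimes\det(V)^{n}\otimes\Sym^{2n}V^\vee\bigr)\times
\bigl(\chi\otimes\det(V)^{g-n}\otimes\Sym^{2g+2-2n}V^\vee\bigr)
\]
is the open set of pairs $(f,h)$ such that $fh$ is nonzero and square-free.
\end{theorem}

The second contains the real work and is proved in \S\ref{sec: PxP}. The degrees need not be even.

\begin{theorem}\label{thm: PxP}
Let $d,e\ge2$, and assume that the characteristic is $0$ or greater than $\max(d,e)$. Then $\CH^*_{\GL_2}(U_{d,e})=\Z[\xi,\zeta,c_1,c_2]/J$, where $J$ is generated by
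\begin{align*}
L_1&=(d-1)(2\xi-dc_1), & Q_1&=\xi^2-c_1\xi-d(d-2)c_2,\\
L_2&=(e-1)(2\zeta-ec_1), & Q_2&=\zeta^2-c_1\zeta-e(e-2)c_2,\\
L_3&=e\xi+d\zeta-de\,c_1, & Q_3&=\xi\zeta-de\,c_2.
\end{align*}
\end{theorem}

Together they give the main theorem.

\begin{theorem}[Cela--Landi]\label{thm: main}
Let $g\ge2$ be even and $1\le n\le g/2$, and assume that the characteristic is $0$ or greater than $2g+2-2n$. Then
\[
\CH^*(\RH_g^n)=\frac{\Z[t,c_1,c_2]}{(r_1,\dots,r_7)},
\]
where
\begin{itemize}
\item $r_1=2(2n-1)t$,
\item $r_2=t^2-(2n-1)c_1t+n(n-1)c_1^2-4n(n-1)c_2$,
\item $r_3=4gt-2(2g+1-2n)c_1$,
\item $r_4=t^2+(2g-1-2n)c_1t+(g-n)(g-n-1)c_1^2-4(g+1-n)(g-n)c_2$,
\item $r_5=2gt+2nc_1$,
\item $r_6=t^2-(2n-g)c_1t-n(g-n)c_1^2+4n(g+1-n)c_2$,
\item $r_7=2n(2n-1)(g+1-n)(2g+1-2n)(4c_2-c_1^2)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk: redundant}
For $d=2a$ and $e=2b$, the ideal in \cite[Theorem 1.3]{CLIII} has the seventh generator $2ab(2a-1)(2b-1)(4c_2-c_1^2)$. Contrary to the last assertion of \cite[Remark 3.10]{CLIII}, it is redundant, because
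\begin{equation}\label{eq: redundant}
2ab(2a-1)(4c_2-c_1^2)=(\zeta-bc_1)L_1+(2a-1)(c_1L_3-2Q_3).
\end{equation}
So that ideal equals $J$. For the same reason, $r_7$ may be omitted from Theorem~\ref{thm: main}.
\end{remark}

\subsection{Conventions}

As in \cite{CLIII}, the ground field $k$ is algebraically closed. Its characteristic is never $2$. We use the Chow rings of smooth quotient stacks defined in \cite{EG98}, with their pullbacks, Chern classes, excision sequence, homotopy invariance and projective bundle formula. We also use the following standard consequences, for a smooth quotient stack $\cX$.
\begin{enumerate}
\item[(A)] We have $\CH^*(\cX\times B\Gm)=\CH^*(\cX)[c_1(\chi)]$, a polynomial ring.
\item[(B)] The complement of the zero section in a line bundle $L$ on $\cX$ has Chow ring $\CH^*(\cX)/(c_1(L))$. In particular $\CH^*(B\mu_q)=\Z[s]/(qs)$, where $s$ is the class of the character $\mu_q\subset\Gm$.
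\item[(C)] If $T\subset\GL_2$ is the diagonal torus and $U$ is a smooth $\GL_2$-variety, then $\CH^*_{\GL_2}(U)\to\CH^*_T(U)$ is injective. Indeed, $[U/T]$ is an affine bundle over the projective bundle $\P(V)$ on $[U/\GL_2]$.
\end{enumerate}

\section{Presentation of $\RH_g^n$ for $g$ even}\label{sec: presentation}

We start from the presentation of Arsie and Vistoli \cite[Corollary 4.7]{AV04}. For even $g$, in characteristic different from $2$, it reads
\[
\cH_g\cong[M/\GL_2],
\]
where $M\subset\det(V)^g\otimes\Sym^{2g+2}V^\vee$ is the open set of nonzero square-free forms. A form $F$ corresponds to the double cover $z^2=F(X,Y)$ of $\P(V)$, whose Weierstrass divisor maps isomorphically onto $\{F=0\}$.

\begin{proof}[Proof of Theorem~\ref{thm: presentation}]
The Weierstrass divisor of a family of hyperelliptic curves is finite \'etale over the base. Hence its open and closed subschemes $E$ of degree $2n$ are parametrized by a finite \'etale cover $\cE_n\to\cH_g$. The rule $E\mapsto n\cdot g^1_2-E$ defines a morphism $\cE_n\to\RH_g^n$ of finite \'etale covers of $\cH_g$, which is surjective by definition.

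It is also injective on geometric fibers. The canonical sections of $C$ are the pullbacks of the binary forms of degree $g-1$. The $2n\le g$ points of $E$ have distinct images in $\P^1$, so they impose independent conditions on these forms. Riemann--Roch gives $h^0(\cO_C(E))=1$, so $E$ is determined by its divisor class. Therefore $\cE_n\cong\RH_g^n$.

By the presentation of $\cH_g$, we have $\cE_n\cong[M_n/\GL_2]$, where $M_n$ is the scheme of pairs $(F,E)$ with $F\in M$ and $E\subset\{F=0\}$ open and closed of degree $2n$. The map
\[
\widetilde U\longrightarrow M_n,\qquad (f,h)\longmapsto(fh,\{f=0\})
\]
is $\GL_2$-equivariant and $\Gm$-invariant. For $(F,E)\in M_n(S)$, the subscheme $E\subset\P^1_S$ is a relative effective Cartier divisor of degree $2n$. Locally on $S$ it has an equation $f$, unique up to a unit, and then $F=fh$ for a unique $h$. Thus $\widetilde U\to M_n$ is a $\Gm$-torsor, and $[M_n/\GL_2]\cong[\widetilde U/(\Gm\times\GL_2)]$.
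\end{proof}

\section{The Chow ring of $\RH_g^n$ for $g$ even}

We first deduce the main theorem from Theorem~\ref{thm: PxP}, which is a matter of substitution.

\begin{proof}[Proof of Theorem~\ref{thm: main} assuming Theorem~\ref{thm: PxP}]
Take $d=2n$ and $e=2g+2-2n$, so that $\max(d,e)=e$. By Theorem~\ref{thm: presentation}, $\RH_g^n$ is the fiber product over $[U_{d,e}/\GL_2]\times B\Gm$ of the complements of the zero sections in
\[
\cO(-1,0)\otimes\chi^{-1}\otimes\det(V)^n
\qquad\text{and}\qquad
\cO(0,-1)\otimes\chi\otimes\det(V)^{g-n}.
\]
By (A) and (B), its Chow ring is obtained from $\CH^*_{\GL_2}(U_{d,e})[t]$ by setting
\[
\xi=nc_1-t,\qquad \zeta=t+(g-n)c_1.
\]
Under this substitution,
\[
(L_1,L_2,L_3)\longmapsto(-r_1,\ r_3-r_1,\ r_1-r_5),\qquad
(Q_1,Q_2,Q_3)\longmapsto(r_2,\ r_4,\ -r_6).
\]
So the ideal of relations is $(r_1,\dots,r_6)$. It contains $r_7$, by \eqref{eq: redundant} with $a=n$ and $b=g+1-n$.
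\end{proof}

\subsection{Proof of Theorem~\ref{thm: PxP}}\label{sec: PxP}

We keep the hypotheses of Theorem~\ref{thm: PxP} and write $U=U_{d,e}$. Scalar matrices act trivially on $U$, so the essential case is that of a one-dimensional torus.

\begin{notation}
Let $\Gm$ act on binary forms by $\lambda\cdot f(X,Y)=f(X,\lambda Y)$. Let $s$, $u$ and $v$ be the equivariant first Chern classes of its standard character, of $\cO(1,0)$ and of $\cO(0,1)$. Define
\[
\ell_1=(d-1)(2u+ds),\qquad \ell_2=(e-1)(2v+es),\qquad \ell_3=eu+dv+de\,s,
\]
and
\[
K=\bigl(\ell_1,\ \ell_2,\ \ell_3,\ u(u+s),\ v(v+s),\ uv\bigr)\subset\Z[u,v,s].
\]
Write $f=\sum f_iX^{d-i}Y^i$ and $h=\sum h_jX^{e-j}Y^j$. The monomial $X^{d-i}Y^i$ has weight $i$. Hence the coefficient $f_i$ is an invariant section of an equivariant line bundle of class $u+is$. Likewise, $h_j$ is an invariant section of one of class $v+js$.
\end{notation}

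\begin{proposition}\label{prop: torus}
We have $\CH^*_{\Gm}(U)=\Z[u,v,s]/K$.
\end{proposition}

The proof consists of three lemmas. The first produces the relations.

\begin{lemma}\label{lem: relations}
The map $\Z[u,v,s]\to\CH^*_{\Gm}(U)$ is surjective. Its kernel contains $K$, and agrees with $K$ in degrees $0$ and $1$.
\end{lemma}

\begin{proof}
Surjectivity follows from the projective bundle formula and excision.

If one of the pairs $(f_0,f_1)$, $(h_0,h_1)$, $(f_0,h_0)$ vanishes, then $Y^2$ divides $fh$. So on $U$ each pair is a nowhere vanishing section of a rank two bundle. The top Chern classes of these bundles, namely $u(u+s)$, $v(v+s)$ and $uv$, are therefore zero.

The complement of $U$ is the union of the hypersurfaces defined by the discriminant of $f$, the discriminant of $h$, and the resultant of $f$ and $h$. These classical polynomials are irreducible in characteristic different from $2$.\footnote{The zero sets of the discriminant and the resultant are irreducible, being the images of $(l,f')\mapsto l^2f'$ and $(l,f',h')\mapsto(lf',lh')$ with $l$ linear. Neither polynomial is a proper power: for general $f'$ and $h'$, they vanish to order one at $\tau=0$ along $(X^2-\tau Y^2)f'$ and $((X-\tau Y)f',Xh')$, respectively.} Give $f_i$ and $h_i$ weight $i$. The discriminant of $f$ has degree $2d-2$ and weight $d(d-1)$, and similarly for $h$. The resultant has bidegree $(e,d)$ and weight $de$. Hence the three hypersurfaces have classes $\ell_1,\ell_2,\ell_3$. By excision, $\CH^1_{\Gm}(U)$ is the quotient of $\Z u\oplus\Z v\oplus\Z s$ by these classes. Finally, $\CH^0_{\Gm}(U)=\Z$.
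\end{proof}

The second describes $K$ in the remaining degrees. Let $\Sigma=\{(0,0),(1,0),(0,1)\}$. For $(i,j)\in\Sigma$, define the positive integer
\[
N_{ij}=\gcd\bigl((d-i)(d-i-1),\ (e-j)(e-j-1),\ (d-i)(e-j)\bigr).
\]

\begin{lemma}\label{lem: congruences}
A homogeneous polynomial $P\in\Z[u,v,s]$ of degree $m\ge2$ belongs to $K$ if and only if $N_{ij}$ divides $P(-i,-j,1)$ for all $(i,j)\in\Sigma$.
\end{lemma}

\begin{proof}
Consider the graded ring $A=\Z[u,v,s]/(u(u+s),v(v+s),uv)$ and the ring homomorphism
\[
\ev\colon A\longrightarrow\Z^3,\qquad P\longmapsto\bigl(P(-i,-j,1)\bigr)_{(i,j)\in\Sigma}.
\]
For $r\ge1$, the group $A_r$ is spanned by $s^r$, $us^{r-1}$ and $vs^{r-1}$. Their images $(1,1,1)$, $(0,-1,0)$ and $(0,0,-1)$ form a basis of $\Z^3$. So $\ev\colon A_r\to\Z^3$ is bijective for every $r\ge1$.

Now $P\in K$ if and only if its class in $A_m$ lies in $A_{m-1}\ell_1+A_{m-1}\ell_2+A_{m-1}\ell_3$. By bijectivity for $r=m$ and $r=m-1$, this holds if and only if $\ev(P)$ lies in the ideal of the product ring $\Z^3$ generated by $\ev(\ell_1),\ev(\ell_2),\ev(\ell_3)$. For $(i,j)\in\Sigma$, the values of $\ell_1,\ell_2,\ell_3$ at $(-i,-j,1)$ are exactly the three integers in the definition of $N_{ij}$. So that ideal is $\prod_{(i,j)\in\Sigma}N_{ij}\Z$.
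\end{proof}

The third shows that every relation satisfies these congruences.

\begin{lemma}\label{lem: stabilizers}
Let $P\in\Z[u,v,s]$ be homogeneous of degree $m\ge1$, and suppose that $P$ vanishes in $\CH^*_{\Gm}(U)$. Then $N_{ij}$ divides $P(-i,-j,1)$ for all $(i,j)\in\Sigma$.
\end{lemma}

\begin{proof}
It suffices to show that each prime power $q>1$ dividing $N_{ij}$ divides $P(-i,-j,1)$. Since consecutive integers are coprime, we can write
\[
d-i=q\kappa+\delta,\qquad e-j=q\nu+\varepsilon,\qquad\text{with }\delta,\varepsilon\in\{0,1\}\text{ and }\kappa,\nu\ge0.
\]
As $q$ divides $(d-i)(e-j)$, at least one of $\delta,\varepsilon$ is zero. Thus $q$ divides one of the positive integers $d-i$ and $e-j$. In particular $q\le\max(d,e)$, so $q$ is invertible in $k$.

Choose pairwise distinct $\alpha_1,\dots,\alpha_\kappa,\beta_1,\dots,\beta_\nu\in k^*$, and set
\[
f=Y^iX^\delta\prod_{r=1}^{\kappa}(X^q-\alpha_rY^q),\qquad
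h=Y^jX^\varepsilon\prod_{r=1}^{\nu}(X^q-\beta_rY^q).
\]
These forms have degrees $d$ and $e$. Their product is square-free, since $i+j\le1$, $\delta+\varepsilon\le1$ and $q$ is invertible. So they define a point of $U$, and this point is fixed by $\mu_q\subset\Gm$. Pulling back along the resulting morphism $B\mu_q\to[U/\Gm]$ gives a ring homomorphism
\[
\CH^*_{\Gm}(U)\longrightarrow\CH^*(B\mu_q)=\Z[s]/(qs),\qquad s\longmapsto s.
\]
The sections $f_i$ and $h_j$ are nonzero at our point, so $u+is$ and $v+js$ map to zero. Hence $P$ maps to $P(-i,-j,1)\,s^m$. This class must vanish, and $s^m$ has order $q$. Therefore $q$ divides $P(-i,-j,1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: torus}]
By Lemma~\ref{lem: relations}, we only need to show that every homogeneous relation of degree at least $2$ lies in $K$. This follows from Lemmas~\ref{lem: stabilizers} and~\ref{lem: congruences}.
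\end{proof}

It remains to return from $\Gm$ to $\GL_2$.

\begin{proof}[Proof of Theorem~\ref{thm: PxP}]
Identify $\Gm\times\Gm$ with the diagonal torus $T$ by $(\lambda,z)\mapsto\mathrm{diag}(z,z\lambda^{-1})$. The first factor acts on forms as above, and the second acts trivially on $U$. Let $w$ be the class of the character $z$, and put $R'=\Z[u,v,s,w]$. By (A) and Proposition~\ref{prop: torus},
\[
\CH^*_T(U)=R'/KR'.
\]
The Chern roots of $V$ are $w$ and $w-s$, and $z$ multiplies a form of degree $d$ by $z^{-d}$. So restriction from $\GL_2$ to $T$ is given by
\[
\xi=u+dw,\qquad \zeta=v+ew,\qquad c_1=2w-s,\qquad c_2=w(w-s).
\]
These formulas make $R=\Z[\xi,\zeta,c_1,c_2]$ a subring of $R'$, with $R'=R[w]/(w^2-c_1w+c_2)=R\oplus Rw$. Substituting, we find $L_r=\ell_r$ for $r=1,2,3$, and
\[
Q_1=u(u+s)+w\ell_1,\qquad Q_2=v(v+s)+w\ell_2,\qquad Q_3=uv+w\ell_3.
\]
Therefore $KR'=JR'=J\oplus Jw$.

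The map $R\to\CH^*_{\GL_2}(U)$ is surjective, by the projective bundle formula and excision. By (C), its kernel is $R\cap KR'=J$.
\end{proof}

\end{document}
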